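\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UUb}{\overline{U}_\beta}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Typical singularities of the Camassa--Holm equation]{Sharp regularity of almost every gradient blow-up solution of the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the H\"older regularity of typical breaking solutions of the Camassa--Holm equation in $H^s(\RR)$, in the whole well-posedness range $s>3/2$. Kim, Kwon and Yoon proved that steep $H^5$ data close to a self-similar profile form a $C^{3/5}$ cusp. With no condition on the size or shape of the data, we show that almost every breaking solution, in the sense of prevalence, blows up at a single point and stays bounded in $C^{3/5}$. The self-similar $C^{3/5}$ cusp is the almost sure behavior if and only if $s\ge3$. For $s<3$ the singularity is almost surely milder: the solution is almost surely bounded in $C^\alpha$ if and only if $\alpha<s/(2s-1)$. We also find the exact range of $\alpha$ for which the $C^\alpha$ norm almost surely blows up. In the sense of Baire category the threshold is different. The $C^{3/5}$ cusp is generic if and only if $s>7/2$, and for $s\le 7/2$ the generic singularity is no better than $C^{1/2}$.

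\noindent{\it Keywords}: Camassa--Holm; Wave breaking; H\"older regularity; Self-similar blow-up; Prevalence
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Camassa--Holm (CH) equation on $\RR$,
\begin{equation}\label{CH}
u_t+2\gamma u_x-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad u(\cdot,0)=u_0,
\end{equation}
where the dispersion parameter $\gamma\in\RR$ is fixed. This is an integrable model for shallow water waves \cite{CH}. We read it in the form
\begin{equation}\label{CH2}
u_t+uu_x=-p_x,\qquad p-p_{xx}=u^2+\tfrac12u_x^2+2\gamma u .
\end{equation}
The problem is locally well-posed in $H^s=H^s(\RR)$ for $s>3/2$ \cite{LO,BC}; for ill-posedness in $H^{3/2}$, see \cite{GLMY}. The $H^1$ norm is conserved. A solution with finite life span $T_*$ therefore stays bounded in $C^{1/2}$, while its slope becomes unbounded. This is called wave breaking \cite{CE}. Whether it occurs is decided by the sign pattern of the momentum $u_0-u_0''+\gamma$. This criterion is due to McKean \cite{McK}, and it has recently been extended to all data in $H^s$, $s>5/2$ \cite{LYY,LLY}.

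Our subject is the regularity of the solution at the time $T_*$. Kim, Kwon and Yoon \cite[Theorem 1.1]{KKY} considered steep data in $H^5$ whose slope is pointwise close to that of a self-similar profile. They proved that such data break at one point and form a cusp of sharp regularity $C^{3/5}$, and they found the blow-up rates of the higher H\"older norms. Their analysis was extended to a family of nonlocal equations in \cite{KKS}, and the evolution after the cusp was described in \cite{KK}. By a different method, Li and Zhang \cite{LZ} and Armstrong, Chen, Huang and Shen \cite{ACHS} studied conservative solutions with generic smooth data, and found the exponent $3/5$ at the points where singular curves begin or end. The question of how the sharp exponent depends on a general datum in $H^s$ is raised in \cite{LYY}.

It is natural to ask whether the $C^{3/5}$ cusp is the typical singularity in every space where \eqref{CH} is well-posed, and what replaces it if it is not. We answer both questions for all $s>3/2$, in the sense of measure and in the sense of category.

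\subsection{Self-similar blow-up profiles}
The profiles $\UUb$, $\beta>0$, of \cite{KKY} are odd solutions of
\[
\big(1+\tfrac12\UUb'\big)\UUb'+\big(\UUb+\tfrac52y\big)\UUb''=0,\qquad \UUb'(0)=-2,\quad \UUb'''(0)=256\beta .
\]
We use their parametric form (compare \cite{KKS}):
\begin{equation}\label{profile}
y=\int_0^\zeta(1+64\beta\eta^2)^2\,d\eta,\qquad \UUb(y)=-2\int_0^\zeta(1+64\beta\eta^2)\,d\eta .
\end{equation}
For $0<\alpha\le1$ let $[g]_{C^\alpha(\Omega)}$ be the H\"older seminorm of $g$ on $\Omega$, and let $[g]_\alpha=[g]_{C^\alpha(\RR)}$. We write $A\sim B$ if $C^{-1}B\le A\le CB$.

A solution with $T_*<\infty$ \emph{blows up at the single point $x_*$} if $u_x$ is bounded on $\{|x-x_*|\ge d\}\times[0,T_*)$ for every $d>0$. We say that it \emph{forms a standard cusp} if, in addition, the following hold.
\begin{enumerate}[(C1)]
\item $\sup_{t<T_*}[u(\cdot,t)]_{3/5}<\infty$.
\item For $3/5<\alpha\le1$ and every open $\Omega\ni x_*$, we have $[u(\cdot,t)]_{C^\alpha(\Omega)}\sim(T_*-t)^{-(5\alpha-3)/2}$ as $t\nearrow T_*$.
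\item There are $\beta>0$ and a curve $x(t)\to x_*$ such that, as $\tau=T_*-t\to0$,
\[
\tau^{-3/2}\big(u(x(t)+\tau^{5/2}y,t)-u(x(t),t)\big)\to\UUb(y)\quad\text{in }C^1_{\rm loc}(\RR).
\]
\end{enumerate}
Single point blow-up, (C1) and (C2) are the conclusions of \cite[Theorem 1.1]{KKY}.

\subsection{Almost every initial datum}
Our only assumption is that the solution breaks. Let
\[
\BB^s:=\{u_0\in H^s:\ T_*(u_0)<\infty\}.
\]
This set is nonempty and open (Section~\ref{sec-lag}). We use the translation invariant notion of a null set due to Christensen \cite{Chr} and Hunt, Sauer and Yorke \cite{HSY}. A subset of $H^s$ is \emph{shy} if it lies in a Borel set $E$ for which some Borel probability measure $\mu$ satisfies $\mu(E-g)=0$ for all $g\in H^s$. Countable unions of shy sets are shy, and nonempty open sets are not. A property holds for \emph{almost every} $u_0\in\BB^s$ if it fails only on a shy subset of $\BB^s$.

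For $3/2<s<3$ put
\begin{equation}\label{alphapm}
\alpha_-(s):=\frac{s}{2s-1},\qquad
\alpha_+(s):=\begin{cases}\dfrac{2s-1}{4s-4},& s\le 5/2,\\[2mm] \dfrac{2s-3}{4s-7},& s\ge 5/2.\end{cases}
\end{equation}
Then $3/5<\alpha_-(s)<\alpha_+(s)<1$, and both exponents tend to $3/5$ as $s\to3$. Our main result is the following.

\begin{theorem}\label{thm-ae}
Let $s>3/2$. For almost every $u_0\in\BB^s$, the solution of \eqref{CH} blows up at a single point $x_*$ and satisfies $\sup_{t<T_*}[u(\cdot,t)]_{3/5}<\infty$. Moreover:
\begin{enumerate}[(i)]
\item If $s\ge3$, then for almost every $u_0\in\BB^s$ the solution forms a standard cusp. The exceptional set is also null for every nondegenerate Gaussian measure on $H^s$.
\item If $s<3$, then for almost every $u_0\in\BB^s$ and every open $\Omega\ni x_*$,
\[
\sup_{t<T_*}[u(\cdot,t)]_{\alpha}<\infty\quad\text{for }\alpha<\alpha_-(s),\qquad
\lim_{t\nearrow T_*}[u(\cdot,t)]_{C^\alpha(\Omega)}=\infty\quad\text{for }\alpha\ge\alpha_+(s).
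\]
\item Both ranges in (ii) are optimal. More precisely, let $s<3$ and $\alpha_-(s)\le\alpha<\alpha_+(s)$. Then the set of $u_0\in\BB^s$ for which
\[
\sup_{t<T_*}[u(\cdot,t)]_{\alpha'}<\infty\ \text{ for all }\alpha'<\alpha,\qquad [u(\cdot,T_*)]_{\alpha}=\infty
\]
is not shy.
\end{enumerate}
\end{theorem}

Here $u(\cdot,T_*)$ is the uniform limit of $u(\cdot,t)$. Thus the conclusions of \cite[Theorem 1.1]{KKY} hold for almost every breaking datum in $H^s$ if and only if $s\ge3$. Below this threshold, rougher data produce milder singularities. For example, almost every breaking solution in $H^2$ is bounded in $C^\alpha$ for all $\alpha<2/3$ and is unbounded in $C^{3/4}$.

\subsection{Baire generic initial data}
For category the threshold is $7/2$. Recall that every breaking solution satisfies $[u(\cdot,t)]_\alpha\le C(T_*-t)^{1-2\alpha}$ for $1/2\le\alpha\le 1$, by interpolation between the energy bound and the slope bound \eqref{lip} below.

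\begin{theorem}\label{thm-baire}
\begin{enumerate}[(i)]
\item If $s>7/2$, the solution forms a standard cusp for all $u_0$ in an open dense subset of $\BB^s$.
\item If $3/2<s\le7/2$, then for all $u_0$ in a dense $G_\delta$ subset of $\BB^s$ the solution blows up at a single point, and
\[
[u(\cdot,T_*)]_\alpha=\infty,\qquad \limsup_{t\nearrow T_*}\,(T_*-t)^{\theta}[u(\cdot,t)]_\alpha=\infty
\]
for all $1/2<\alpha\le1$ and $0\le\theta<2\alpha-1$.
\end{enumerate}
\end{theorem}

Part (i) is in the spirit of \cite{LZ,ACHS}, and we include it to locate the threshold. For $3\le s\le7/2$, the data that form a standard cusp are a meager set of full measure in $\BB^s$.

The proofs do not use a bootstrap in self-similar variables. We show that the blow-up is governed by a function $F=u_0'+h\ge0$ of the Lagrangian label, where $h$ depends nonlocally on $u_0$ but has one more derivative than $u_0'$. A zero of $F$ of order $\rho$ gives the H\"older exponent $(\rho+1)/(2\rho+1)$. The main step is Lemma~\ref{lem-key}, which bounds $F$ from below in terms of second differences of the map $u_0\mapsto T_*$. Along a line of data it gives $\rho\le2$. Along a random lacunary series it gives $\rho\le s-1$.

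Several ingredients come from earlier work. Semilinear Lagrangian formulations of \eqref{CH} go back to \cite{BrC,HR}, and the square root of the Jacobian is used as an unknown in \cite{Lee}. Lemma~\ref{lem-mom} is a form of an identity in \cite{LLY}. The collapse of intervals of zero momentum, used in Section~\ref{sec-baire}, was noticed in \cite{McK}. That almost every linear perturbation makes a minimum nondegenerate is a familiar principle in optimization; see for instance \cite{DL}. Lacunary series were used to prove prevalence in \cite{Hunt}.

\emph{Outline of the paper:} In Section~\ref{sec-lag} we construct the function $F$. In Section~\ref{sec-holder} we convert its behavior near a zero into H\"older estimates, and we deduce Theorem~\ref{thm-ae} from two propositions. These are proved in Sections~\ref{sec-ae} and~\ref{sec-opt}. Theorem~\ref{thm-baire} is proved in Section~\ref{sec-baire}. The Appendix contains three lemmas on Sobolev functions.

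\section{Lagrangian description of the blow-up}\label{sec-lag}

From now on the initial datum is denoted by $f$, and
\[
\sigma:=s-1>\tfrac12,\qquad s_0:=\min\{s,2\},\qquad r_j:=2^{-j}.
\]
A prime denotes the derivative in the label $\xi$. We fix an even function $\chi\in C_c^\infty(\RR)$, nonincreasing in $|\xi|$, with $\chi=1$ on $[-3,3]$.

\subsection{Preliminaries}
We quote the local theory from \cite{LO} and \cite[Theorem 2.1 and Corollary 2.4]{BC}.

\begin{lemma}\label{lem-lwp}
For $f\in H^s$, $s>3/2$, there is a unique maximal solution $u\in C([0,T_*);H^s)\cap C^1([0,T_*);H^{s-1})$ of \eqref{CH2} with $u(\cdot,0)=f$. Its $H^1$ norm is constant, higher regularity persists, and $u$ depends continuously on $f$ on compact subintervals of $[0,T_*)$. If $T_*<\infty$, then $u_x$ is unbounded. If $f'(x_0)<-|f(x_0)+\gamma|$ for some $x_0$, then $T_*<\infty$.
\end{lemma}

In particular $\BB^s\neq\emptyset$. The next lemma allows $w$ to vanish.

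\begin{lemma}\label{lem-res}
Let $w\in1+H^\sigma$. The operators $w^2\pm\partial_\xi$ are isomorphisms $H^1\to L^2$ and $H^{\sigma+1}\to H^\sigma$. In both settings their inverses $R_\pm$ depend smoothly on $w$. Moreover,
\begin{equation}\label{tame}
\|R_\pm g\|_{H^1}\le C\|g\|_{L^2},\qquad \|R_\pm g\|_{H^{\sigma+1}}\le C\big(\|g\|_{H^\sigma}+\|w-1\|_{H^\sigma}\|g\|_{L^2}\big),
\end{equation}
where $C$ depends only on $\sigma$ and on a bound for $\|w-1\|_{L^2\cap L^\infty}$.
\end{lemma}

\begin{proof}
Since $w^2\ge1+2(w-1)$, we have $\int_Iw^2\ge\frac12|I|-2\|w-1\|_{L^2}^2$ for every interval $I$. Hence the homogeneous equations have no nonzero solution in $L^2$, and the operators
\begin{equation}\label{kernel}
R_+g(\xi)=\int_{-\infty}^\xi e^{-\int_\eta^\xi w^2}g(\eta)\,d\eta,\qquad R_-g(\xi)=\int_\xi^\infty e^{-\int_\xi^\eta w^2}g(\eta)\,d\eta
\end{equation}
are bounded on $L^2$. The function $v=R_\pm g$ satisfies $\pm v'=g-w^2v$. This gives the first bound in \eqref{tame} and, by iteration, $v\in H^{\sigma+1}$ when $g\in H^\sigma$. The product estimate
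\begin{equation}\label{moser}
\|g_1g_2\|_{H^\sigma}\le C\big(\|g_1\|_{L^\infty}\|g_2\|_{H^\sigma}+\|g_1\|_{H^\sigma}\|g_2\|_{L^\infty}\big)
\end{equation}
yields $\|v\|_{H^{\sigma+1}}\le C(\|g\|_{H^\sigma}+\|v\|_{H^\sigma}+\|w-1\|_{H^\sigma}\|v\|_{L^\infty})$. The middle term is absorbed by interpolation between $L^2$ and $H^{\sigma+1}$. Finally, $w^2\pm\partial_\xi$ is polynomial in $w$, and inversion of isomorphisms is smooth.
\end{proof}

\subsection{A smooth flow}
Let $X$ solve $X_t=u(X,t)$, $X(\xi,0)=\xi$. We will see that $w=X_\xi^{1/2}$ and $z=w\,(u+u_x)\circ X$ solve
\begin{equation}\label{ode}
w_t=\tfrac12(z-Uw),\qquad z_t=\tfrac12Uz+(2\gamma U-S)w,\qquad (w,z)|_{t=0}=(1,f+f'),
\end{equation}
where
\[
U:=R_+(wz),\qquad S:=R_-\big(\tfrac12z^2+2\gamma Uw^2\big).
\]
We also set
\[
P:=R_+\big(w^2(S+\tfrac12U^2)\big),\qquad k:=\tfrac12(U^2+2\gamma U-P).
\]

\begin{proposition}\label{prop-flow}
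For $f\in H^s$, the system \eqref{ode} has a unique solution in $(1+H^\sigma)\times H^\sigma$, defined for all $t$. The map
\[
\RR\times H^s\ni(t,f)\mapsto(w-1,z,U,k)\in H^\sigma\times H^\sigma\times H^s\times H^s
\]
is smooth, and $w,U$ are bounded in $L^\infty$ for $(t,f)$ in bounded sets. The derivative $D_fk$ extends to a bounded operator on $H^1$, which depends smoothly on $(t,f)$ in operator norm. For $0\le t<T_*(f)$,
\begin{equation}\label{ident}
w>0,\qquad X_\xi=w^2,\qquad u\circ X=U,\qquad u_x\circ X=\frac{2w_t}{w},\qquad w_{tt}=kw .
\end{equation}
\end{proposition}

\begin{proof}
Step 1: Global existence. By Lemma~\ref{lem-res}, the right side of \eqref{ode} is a smooth vector field. Since $wz=w^2U+U'$, integration by parts gives
\[
\int Uwz=\int U^2w^2,\qquad \int Swz=\int U(w^2S-S')=\tfrac12\int Uz^2+2\gamma\int U^2w^2 .
\]
Thus $\|z\|_{L^2}$ is constant and $4\|w_t\|_{L^2}^2=\|z\|_{L^2}^2-\|Uw\|_{L^2}^2$. By \eqref{kernel},
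\[
\|U\|_{L^\infty}\le\|z\|_{L^2},\qquad \|S\|_{L^\infty}\le\tfrac12\|z\|^2_{L^2}+2|\gamma|\|U\|_{L^\infty}.
\]
So for each $\xi$, \eqref{ode} is a linear system with bounded coefficients. Consequently $w-1$ and $z$ are bounded in $L^2\cap L^\infty$ on bounded time intervals. By \eqref{tame} and \eqref{moser}, the $H^\sigma$ norm of the vector field is then at most $C(1+\|w-1\|_{H^\sigma}+\|z\|_{H^\sigma})$. Hence the solution is global. It is smooth in $(t,f)$ because the vector field is smooth.

Step 2: The derivative in $f$. A variation $(\dot w,\dot z)$ produces the variations
\begin{align*}
\dot U&=R_+(z\dot w+w\dot z-2wU\dot w),\\
\dot S&=R_-\big(z\dot z+2\gamma w^2\dot U+2w(2\gamma U-S)\dot w\big),\\
\dot P&=R_+\big(w^2(\dot S+U\dot U)+2w(S+\tfrac12U^2-P)\dot w\big).
\end{align*}
All the multipliers are bounded functions. So these formulas define operators $L^2\times L^2\to H^1$ that depend smoothly on $(w,z)\in(1+H^\sigma)\times H^\sigma$. The linearization of \eqref{ode} is therefore a linear equation in $L^2\times L^2$, whose bounded generator is smooth in $(t,f)$. For a variation $\varphi$ of $f$, its initial value is $(0,\varphi+\varphi')$. This proves the claim about $D_fk$.

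Step 3: Proof of \eqref{ident}. First let $f\in H^\infty$, and define $w,z$ from $X$ as above. By \eqref{CH2},
\[
(1-\partial_x)\big(p+p_x-\tfrac12u^2\big)=\tfrac12(u+u_x)^2+2\gamma u .
\]
Since $(g\circ X)'=w^2\,g_x\circ X$, we obtain in turn $U=u\circ X$, $S=(p+p_x-\frac12u^2)\circ X$ and $P=p\circ X$. We also have $w_t=\frac12w\,u_x\circ X$ and
\[
(\partial_t+u\partial_x)u=-p_x,\qquad(\partial_t+u\partial_x)u_x=-\tfrac12u_x^2+u^2+2\gamma u-p .
\]
These give \eqref{ode} and $w_{tt}=kw$, and \eqref{ident} follows by uniqueness for \eqref{ode}. For $f\in H^s$ we approximate by smooth data and use continuous dependence, together with $X_\xi=\exp\int_0^tu_x\circ X$.
\end{proof}

By \eqref{ident} and Lemma~\ref{lem-lwp}, if $T_*<\infty$ then $w(\cdot,T_*)$ has a zero. The map $X=\xi+\int_0^tU$ extends continuously to $t=T_*$ and remains onto. Since $u$ is bounded in $C^{1/2}$, the uniform limit $u(\cdot,T_*)$ exists, and $u\circ X=U$ holds also at $t=T_*$.

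\subsection{The breaking function}
Let $a,b$ solve
\[
a_{tt}=ka,\quad (a,a_t)|_{t=0}=(1,0),\qquad b_{tt}=kb,\quad (b,b_t)|_{t=0}=(0,1).
\]
These are linear equations in the Banach algebra $\RR\oplus H^s$. So $a-1$ and $b-t$ are smooth functions of $(t,f)$ with values in $H^s$. Their variations solve $\dot a_{tt}=k\dot a+\dot ka$ and $\dot b_{tt}=k\dot b+\dot kb$ with zero data. Hence $D_fa$ and $D_fb$, like $D_fk$, are smooth families of operators on $H^1$. We have $ab_t-a_tb=1$, and by \eqref{ident},
\begin{equation}\label{wab}
w=a+\tfrac12f'b\qquad\text{for }0\le t\le T_* .
\end{equation}
Where $b>0$ we define
\begin{equation}\label{hF}
h:=\frac{2a}{b},\qquad F:=f'+h,\qquad\text{so that}\qquad F_t=h_t=-\frac2{b^2}.
\end{equation}
Put $\|\varphi\|_*:=\|\varphi\|_{H^1}+\|\varphi'\|_{L^\infty}\le C\|\varphi\|_{H^{s_0}}$.

\begin{proposition}\label{prop-F}
Let $f_0\in\BB^s$. There are an open interval $\TT\ni T_*(f_0)$ and an open ball $\NN\subset H^{s_0}$ centered at $f_0$ with the following properties.
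\begin{enumerate}[(a)]
\item On $\TT\times\NN$ we have $b\ge c>0$. The maps $b-t,\ h-2/t\in H^{s_0}$ and $D_fh\in\mathcal L(H^1)$ are smooth, and they are bounded together with their derivatives of order at most two. On $\TT\times(\NN\cap H^s)$, the map $h-2/t$ is smooth with values in $H^s$.
\item For $f\in\NN$, $T_*(f)$ is the unique $t\in\TT$ with $\inf_\xi F=0$. For $f,g\in\NN$,
\begin{equation}\label{Tlip}
|T_*(f)-T_*(g)|\le C\|f-g\|_* .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f=f_0$. Up to the time $T_*$ we have $wb_t-w_tb=1$, and so
\begin{equation}\label{bw}
b=w\int_0^tw^{-2}\,dt'
\end{equation}
as long as $w>0$. Thus $b(\xi,T_*)\ge0$, with strict inequality if $w(\xi,T_*)>0$. If $w(\xi,T_*)=0$, then $w_tb=-1$, so again $b(\xi,T_*)>0$. As $b(\xi,T_*)\to T_*$ for $|\xi|\to\infty$, we get $\inf_\xi b(\xi,T_*)>0$. Now (a) follows by continuity from the statements above, used with the indices $s_0$ and $s$. We may assume that it holds on the closure of $\TT=(t_1,t_2)$, with $t_1>0$.

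By \eqref{wab}, $T_*(f)$ is the first positive time at which $a+\frac12f'b$ has a zero. For $f=f_0$ this function has a positive lower bound on $\RR\times[0,t_1]$. It is negative somewhere at $t=t_2$, because $F_t<0$. After we shrink $\NN$, both facts hold for all $f\in\NN$. So $T_*(f)\in\TT$, and $\inf F=0$ at that time. Uniqueness and \eqref{Tlip} follow from $F_t\le-c$ and $\|F(t,f)-F(t,g)\|_{L^\infty}\le C\|f-g\|_*$.
\end{proof}

In particular $\BB^s$ is open. For $f\in\BB^s$ we define the \emph{breaking function} and the set of \emph{breaking labels} by
\[
F_f:=F(T_*(f),f)\ge0,\qquad Z_f:=\{\xi:F_f(\xi)=0\}.
\]
The function $F_f-2/T_*(f)\in H^\sigma$ depends continuously on $f\in \BB^s$. Hence $Z_f$ is nonempty and compact, and any neighborhood of $Z_f$ contains $Z_g$ for all $g$ near $f$.

Near its zeros, $F_f$ is close to a primitive of minus the initial momentum. Let
\[
G_f(\xi):=f'(\xi)-\int_0^\xi(f+\gamma).
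\]

\begin{lemma}\label{lem-mom}
There is a constant $C_0$ such that, for $f\in\NN$ and $\xi<\eta$,
\begin{equation}\label{mom}
\big|F_f(\eta)-F_f(\xi)-G_f(\eta)+G_f(\xi)\big|\le C_0\int_\xi^\eta F_f .
\end{equation}
\end{lemma}

\begin{proof}
The computation is that of \cite[(2.33)]{LLY}. By continuity we may assume $f\in H^\infty$. Put $n=f-f''+\gamma=-G_f'$ and let $t<T_*$. By \eqref{CH}, $m=u-u_{xx}+\gamma$ solves $m_t+um_x+2u_xm=0$, so $w^4\,m\circ X=n$. Therefore
\[
\partial_t(2w'/w)=w^2\,u_{xx}\circ X=(U+\gamma)w^2-nw^{-2}.
\]
Let $\Theta=\int_0^tw^{-2}$. Then $2w'/w=\int_0^t(U+\gamma)w^2-n\Theta$, and so
\[
\Theta'=-\int_0^t\frac{2w'}{w}\,\Theta_t\,dt'=\tfrac12n\Theta^2-\int_0^t\big((U+\gamma)w^2\big)(t')\,\big(\Theta(t)-\Theta(t')\big)\,dt'.
\]
By \eqref{wab} and \eqref{bw}, $F=2/\Theta$. It follows that $|F'+n|\le F\int_0^t|U+\gamma|w^2\le C_0F$. We integrate in $\xi$ and let $t\nearrow T_*$.
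\end{proof}

\section{H\"older estimates}\label{sec-holder}

\subsection{From the breaking function to the solution}
Fix $f\in\BB^s$ and let $\tau=T_*-t\ge0$ be small. In this subsection constants may depend on $f$. By \eqref{wab} and \eqref{hF},
\begin{equation}\label{wF}
F=F_f+\int_t^{T_*}\frac{2}{b^2}\,dt',\qquad w=\tfrac12bF\sim F_f+\tau,\qquad w_t=\tfrac12b_tF-\frac1b .
\end{equation}
Thus $w_t$ is bounded, and $w_t\le-c$ wherever $F_f+\tau$ is small. In particular,
\begin{equation}\label{lip}
|u_x\circ X|\le\frac{C}{F_f+\tau}\le\frac C\tau .
\end{equation}
We have $U'=2ww_t$ and $X'=w^2$. So for an interval $I=[\xi,\eta]$ with $X(\xi,t)\neq X(\eta,t)$,
\begin{equation}\label{quot}
\frac{|u(X(\eta,t),t)-u(X(\xi,t),t)|}{|X(\eta,t)-X(\xi,t)|^\alpha}\le C\,Q_\alpha(I,\tau),\qquad Q_\alpha(I,\tau):=\frac{\int_I(F_f+\tau)}{\big(\int_I(F_f+\tau)^2\big)^\alpha}.
\end{equation}
The two sides of this inequality are comparable if $F_f+\tau$ is small on $I$.

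For $\rho>0$ put
\[
\alpha_\rho:=\frac{\rho+1}{2\rho+1},\qquad \kappa(\alpha,\rho):=2\alpha-1-\frac{1-\alpha}{\rho}=\frac{\alpha-\alpha_\rho}{1-\alpha_\rho}.
\]
Let $\PP_\rho$ be the set of $f\in\BB^s$ for which there are $\xi_*\in Z_f$ and $c>0$ with
\begin{equation}\label{Prho}
F_f(\xi_*+y)\ge c\min\{1,|y|^\rho\},\qquad y\in\RR .
\end{equation}
Equivalently, $Z_f=\{\xi_*\}$ and \eqref{Prho} holds for small $y$. The set $\PP_\rho$ is Borel, since the conditions $|\xi_*|\le N$ and $c=1/N$ define a relatively closed subset of $\BB^s$. On $\PP_\rho$, the label $\xi_*$ is a continuous function of $f$.

\begin{lemma}\label{lem-holder}
Let $\xi_*\in Z_f$ and $x_*=X(\xi_*,T_*)$, and let $\Omega\ni x_*$ be open.
\begin{enumerate}[(a)]
\item If $Z_f=\{\xi_*\}$, then $u$ blows up at the single point $x_*$.
\item If $f\in\PP_\rho$, then $[u(\cdot,t)]_\alpha$ is bounded for $\alpha\le\alpha_\rho$, and is at most $C\tau^{-\kappa(\alpha,\rho)}$ for $\alpha\ge\alpha_\rho$.
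\item If $F_f(\xi_*+y)=O(|y|^\rho)$, then $[u(\cdot,t)]_{C^\alpha(\Omega)}\ge c\tau^{-\kappa(\alpha,\rho)}$. If $F_f(\xi_*+y)=o(|y|^\rho)$, then also $[u(\cdot,t)]_{C^{\alpha_\rho}(\Omega)}\to\infty$.
\item Suppose that
\begin{equation}\label{flat}
0<F_f(\xi_*+y')\le CF_f(\xi_*+y)\ \text{ for small }0<y'\le y,\qquad \liminf_{y\searrow0}y^{-\rho}F_f(\xi_*+y)=0 .
\end{equation}
Then $[u(\cdot,T_*)]_{\alpha_\rho}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $|X(\xi,t)-x_*|\ge d$ with $\tau$ small. By continuity of $X$, the label $\xi$ stays away from $\xi_*$. So $F_f(\xi)\ge c$, and \eqref{lip} applies.

(b) If $|I|\le1$, then $\int_IF_f^2\ge c|I|^{2\rho+1}$. By the Cauchy--Schwarz inequality,
\[
Q_{\alpha_\rho}(I,\tau)\le|I|^{1/2}\Big(\int_I(F_f+\tau)^2\Big)^{-1/(4\rho+2)}\le C .
\]
If $|I|\ge1$, then $X(I,t)$ has length at least $c$, and we use that $u$ is bounded. This bounds $[u]_{\alpha_\rho}$. The other exponents follow by interpolation with $\|u\|_{L^\infty}\le C$ or with \eqref{lip}.

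(c) Take $I=[\xi_*,\xi_*+A\tau^{1/\rho}]$, whose image lies in $\Omega$ for small $\tau$. For $A=1$ we have $F_f+\tau\sim\tau$ on $I$, so $Q_\alpha\sim\tau^{1-2\alpha}|I|^{1-\alpha}=\tau^{-\kappa(\alpha,\rho)}$. Under the second hypothesis, for any fixed $A$ we have $F_f\le\tau$ on $I$ once $\tau$ is small. Then $Q_{\alpha_\rho}\ge cA^{1-\alpha_\rho}$, with $c$ independent of $A$.

(d) Suppose the seminorm is finite, and let $\Phi(y)=\int_0^yF_f(\xi_*+y')\,dy'>0$. By \eqref{quot} with $\tau=0$ and by \eqref{flat}, $\Phi\le C(\Phi\Phi')^{\alpha_\rho}$. This says that $\Phi'\ge c\,\Phi^{\rho/(\rho+1)}$. Hence $\Phi\ge cy^{\rho+1}$ and $\Phi'\ge cy^\rho$, which contradicts \eqref{flat}.
\end{proof}

\begin{lemma}\label{lem-cusp}
Suppose that $Z_f=\{\xi_*\}$ and $y^{-2}F_f(\xi_*+y)\to A\in(0,\infty)$ as $y\to0$. Then $u$ forms a standard cusp.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-holder} with $\rho=2$ gives single point blow-up, (C1) and (C2). Let $b_*=b(\xi_*,T_*)$, $\beta=Ab_*^6/128$ and $\xi=\xi_*+b_*^2\tau^{1/2}\zeta$. By \eqref{wF}, locally uniformly in $\zeta$,
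\[
\tau^{-1}w\to b_*^{-1}(1+64\beta\zeta^2),\qquad w_t\to-b_*^{-1}.
\]
Therefore $\tau^{-5/2}\partial_\zeta X\to(1+64\beta\zeta^2)^2$ and $\tau^{-3/2}\partial_\zeta U\to-2(1+64\beta\zeta^2)$. In view of \eqref{profile}, this is (C3) with $x(t)=X(\xi_*,t)$.
\end{proof}

\subsection{The order of vanishing of the breaking function}
For $s<3$ let
\[
\rho_s:=\max\{s-\tfrac32,\,2s-4\}<s-1 .
\]
The exponents in \eqref{alphapm} are $\alpha_-(s)=\alpha_{s-1}$ and $\alpha_+(s)=\alpha_{\rho_s}$.

\begin{proposition}\label{prop-ae}
Almost every $f\in\BB^s$ belongs to $\PP_2$ and has the following properties.
\begin{enumerate}[(a)]
\item If $s\ge3$, then $y^{-2}F_f(\xi_*+y)$ has a finite limit as $y\to0$.
\item If $s<3$, then $f\in\PP_\rho$ for all $\rho>s-1$, and $F_f(\xi_*+y)=o(|y|^{\rho_s})$.
\end{enumerate}
For $s\ge3$, the exceptional set is null for every nondegenerate Gaussian measure on $H^s$.
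\end{proposition}

\begin{proposition}\label{prop-opt}
Let $s<3$ and $\rho_s<\rho\le s-1$. The set $\mathcal W_\rho$ of all $f\in\bigcap_{\rho'>\rho}\PP_{\rho'}$ that satisfy \eqref{flat} is not shy.
\end{proposition}

We prove these in Sections~\ref{sec-ae} and~\ref{sec-opt}, respectively.

\subsection{Proof of Theorem~\ref{thm-ae}}
Almost every $f\in\BB^s$ lies in $\PP_2$, so the first assertion follows from Lemma~\ref{lem-holder}(a),(b).

If $s\ge3$, the limit in Proposition~\ref{prop-ae}(a) is positive, because $f\in\PP_2$. Lemma~\ref{lem-cusp} then gives (i).

Let $s<3$. The map $\rho\mapsto\alpha_\rho$ is continuous and decreasing. Hence (ii) follows from Proposition~\ref{prop-ae}(b) and Lemma~\ref{lem-holder}(b),(c). Finally, each $\alpha\in[\alpha_-(s),\alpha_+(s))$ equals $\alpha_\rho$ for some $\rho\in(\rho_s,s-1]$. By Lemma~\ref{lem-holder}(b),(d), the set in (iii) contains $\mathcal W_\rho$, so it is not shy. \qed

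\section{Almost everywhere estimates}\label{sec-ae}

In this section we prove Proposition~\ref{prop-ae}. Let $\NN$ be a ball as in Proposition~\ref{prop-F}, and let $\NN'$ be the concentric ball with a quarter of the radius. Since $H^s$ is separable, countably many sets $\NN'\cap H^s$ cover $\BB^s$. It therefore suffices to work in one of them.

\subsection{Second differences of the life span}
For $f\in\NN$ and $\varphi\in H^{s_0}$ define
\[
\Gamma_\varphi:=\tfrac12b^2\big(\varphi'+D_fh[\varphi]\big),
\]
evaluated at $(T_*(f),f)$. At a breaking label, this is the rate of change of that label's breaking time in the direction $\varphi$.

\begin{lemma}\label{lem-key}
There is a constant $C_1$, depending only on $\NN$, with the following property. Let $\delta\ge0$ and $f\pm\delta\varphi\in\NN$, and put
\[
E_\varphi(f,\delta):=C_1\delta^2\|\varphi\|_*\|\varphi\|_{H^{s_0}}-\big(T_*(f+\delta\varphi)+T_*(f-\delta\varphi)-2T_*(f)\big).
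\]
Then for all $\xi_*\in Z_f$ and $\xi\in\RR$,
\begin{equation}\label{key}
\delta\,|\Gamma_\varphi(\xi)-\Gamma_\varphi(\xi_*)|\le C_1F_f(\xi)+E_\varphi(f,\delta).
\end{equation}
In particular, $E_\varphi(f,\delta)\ge0$.
\end{lemma}

\begin{proof}
Let $d_\pm=T_*(f\pm\delta\varphi)-T_*(f)$. By \eqref{Tlip}, $|d_\pm|\le C\delta\|\varphi\|_*$. By Proposition~\ref{prop-F}(a),
\[
\|h_{tt}\|_{L^\infty}\le C,\qquad\|D_fh_t[\varphi]\|_{L^\infty}\le C\|\varphi\|_{H^1},\qquad\|D_f^2h[\varphi,\varphi]\|_{L^\infty}\le C\|\varphi\|_{H^1}\|\varphi\|_{H^{s_0}} .
\]
So Taylor's formula in $(t,f)$ gives, at every label,
\[
0\le F_{f\pm\delta\varphi}\le F_f-\frac{2d_\pm}{b^2}\pm\delta\big(\varphi'+D_fh[\varphi]\big)+C\delta^2\|\varphi\|_*\|\varphi\|_{H^{s_0}} .
\]
Multiplying by $b^2/2$, we get
\[
d_\pm\le CF_f\pm\delta\Gamma_\varphi+C\delta^2\|\varphi\|_*\|\varphi\|_{H^{s_0}} .
\]
Evaluate one of these two inequalities at $\xi$ and the other at $\xi_*$, and add them. The two ways of doing so give \eqref{key}. The last claim is the case $\xi=\xi_*$.
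\end{proof}

\subsection{Lower bounds}
Fix any countable dense subset $\DD$ of $H^{\max\{s,3\}}$. A Borel subset of $H^s$ is called \emph{$\varphi$-null} if it meets every line $g+\RR\varphi$ in a set of measure zero. Such a set is shy, as one sees from the uniform measure on $[0,1]\varphi$. A set is called \emph{negligible} if it is covered by countably many sets, each of which is $\varphi$-null for some $\varphi\in\DD$.

\begin{lemma}\label{lem-quad}
The set $(\NN\cap H^s)\setminus\PP_2$ is negligible.
\end{lemma}

\begin{proof}
Let $\varphi\in\DD$. Since $E_\varphi\ge0$, there is $C_\varphi$ such that the continuous function $\lambda\mapsto T_*(g+\lambda\varphi)-C_\varphi\lambda^2$ is concave on the interval where $g+\lambda\varphi\in\NN$. A concave function has a second order Taylor expansion at almost every point. Hence the Borel set
\[
\big\{f\in\NN\cap H^s:\ \limsup_{\delta\to0}\delta^{-2}E_\varphi(f,\delta)=\infty\big\}
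\]
is $\varphi$-null.

Let $f\in\NN\cap H^s$ lie in none of these sets, and let $\xi_*\in Z_f$. In \eqref{key}, take $\delta$ to be a small multiple of the bounded quantity $|\Gamma_\varphi(\xi)-\Gamma_\varphi(\xi_*)|$. This gives
\begin{equation}\label{quad}
|\Gamma_\varphi(\xi)-\Gamma_\varphi(\xi_*)|^2\le C_{f,\varphi}F_f(\xi),\qquad\xi\in\RR,\ \varphi\in\DD .
\end{equation}
For $\varphi\in H^3$ the function $\Gamma_\varphi$ is $C^1$, and Proposition~\ref{prop-F}(a) gives
\[
|\Gamma_\varphi-\tfrac12b^2\varphi'|\le C\|\varphi\|_{H^1},\qquad|\Gamma_\varphi'-\tfrac12b^2\varphi''|\le C\|\varphi\|_{H^2}.
\]
Take $\psi\in C_c^\infty$ with $\psi'(0)=\psi''(0)=1$, and let $r\to0$. The function $r\psi((\cdot-\xi_*)/r)$ is $O(r^{1/2})$ in $H^1$. So for $\xi\neq\xi_*$, the linear functional $\varphi\mapsto\Gamma_\varphi(\xi)-\Gamma_\varphi(\xi_*)$ is not zero. The function $r^2\psi((\cdot-\xi_*)/r)$ is $O(r^{1/2})$ in $H^2$, so the functional $\varphi\mapsto\Gamma'_\varphi(\xi_*)$ is not zero either.

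Both functionals are continuous on $H^{\max\{s,3\}}$, so neither vanishes on all of $\DD$. By \eqref{quad}, the first shows that $Z_f=\{\xi_*\}$. The second shows that $F_f(\xi_*+y)\ge cy^2$ for small $y$.
\end{proof}

For $s<3$ we improve this bound by using different directions $\varphi$ at different scales.

\begin{lemma}\label{lem-frac}
Let $s-1<\rho<2$. Then $\NN'\cap(\PP_2\setminus\PP_\rho)$ is shy.
\end{lemma}

\begin{proof}
Fix $\vartheta\in(s-1,\rho)$ and define real functions $\varphi_{j,1},\varphi_{j,2}$, $j\ge0$, by
\[
\varphi_{j,1}+i\varphi_{j,2}=\ve\,r_j^{\vartheta+1}e^{-\xi^2}e^{i\xi/r_j}.
\]
Then $\|\varphi_{j,l}\|_{H^s}\le C\ve r_j^{\vartheta+1-s}$ and $\|\varphi_{j,l}\|_*\le Cr_j^\vartheta$. Choose $\ve>0$ so that $\sum_{j,l}\|\varphi_{j,l}\|_{H^s}$ is less than the radius of $\NN'$. Let
\[
\omega=\sum_{j,l}\lambda_{j,l}\varphi_{j,l},
\]
where the $\lambda_{j,l}$ are independent and uniformly distributed on $[-1,1]$. Fix $g\in H^s$ and put $f=g+\omega$. We show that $f$ lies in the given set with probability zero. We may assume that $f\in\NN'$ for some choice of the coefficients. Then $f\pm\delta\varphi_{j,l}\in\NN$ for all choices and all $\delta\le1$.

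Step 1. Freeze all coefficients except $\lambda=\lambda_{j,l}$, and write $T(\lambda)=T_*(f)$. By \eqref{Tlip}, $T$ has Lipschitz constant $Cr_j^\vartheta$. Therefore
\[
\int_{-1}^1\big(T(\lambda+\delta)+T(\lambda-\delta)-2T(\lambda)\big)d\lambda=\Big(\int_1^{1+\delta}-\int_{-1}^{-1+\delta}\Big)\big(T(\lambda)-T(\lambda-\delta)\big)d\lambda=O(\delta^2r_j^\vartheta).
\]
So the nonnegative random variable $E_{\varphi_{j,l}}(f,\delta)$ has mean at most $C\delta^2r_j^\vartheta$. Take $\delta_j=r_j^{\rho-\vartheta}$. Then $\sum_{j,l}r_j^{-\rho}E_{\varphi_{j,l}}(f,\delta_j)$ has mean at most $C\sum_j\delta_j<\infty$. Thus, almost surely,
\begin{equation}\label{Esmall}
E_{\varphi_{j,l}}(f,\delta_j)=o(r_j^\rho)\qquad\text{as }j\to\infty .
\end{equation}

Step 2. Since $D_fh$ is bounded on $H^1$,
\[
\Gamma_{\varphi_{j,1}}+i\Gamma_{\varphi_{j,2}}=\tfrac{i}{2}\ve r_j^\vartheta\,b^2e^{-\xi^2}e^{i\xi/r_j}+v_j,\qquad\|v_j\|_{H^1}\le Cr_j^\vartheta .
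\]
Let $f\in\PP_2$ and $r_j\le|\xi-\xi_*|\le2r_j$. Then $|e^{i\xi/r_j}-e^{i\xi_*/r_j}|\ge2\sin\frac12$, while $|v_j(\xi)-v_j(\xi_*)|\le Cr_j^{\vartheta+1/2}$. The factor $b^2e^{-\xi^2}$ is positive and Lipschitz. So for large $j$,
\[
\sum_{l=1}^2|\Gamma_{\varphi_{j,l}}(\xi)-\Gamma_{\varphi_{j,l}}(\xi_*)|\ge cr_j^\vartheta ,
\]
where $c>0$ may depend on $f$. By \eqref{key} with $\delta=\delta_j$ and by \eqref{Esmall}, $F_f(\xi)\ge c'r_j^\rho$ for large $j$. Hence $f\in\PP_\rho$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem-upper}
For all $f\in\NN\cap\PP_2$ outside a negligible set, the following holds. If $s\ge3$, then $y^{-2}F_f(\xi_*+y)$ has a finite limit as $y\to0$. If $s<3$, then $F_f(\xi_*+y)=o(|y|^{\rho_s})$.
\end{lemma}

\begin{proof}
For $s\le5/2$ there is no exceptional set. Indeed, by Lemma~\ref{lem-osc}(a),
\[
F_f(\xi_*+y)\le F_f(\xi_*+y)+F_f(\xi_*-y)-2F_f(\xi_*)=o(|y|^{s-3/2}).
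\]
Let $s>5/2$, so that $s_0=2$. Write $h_f=h(T_*(f),f)$. Then $h_f\in C^2$ and $F_f\in C^1$.

Step 1. By Proposition~\ref{prop-F}, $\|h_f'-h_g'\|_{L^\infty}\le C_2\|f-g\|_{H^2}$ on $\NN$. Take $\psi\in C_c^\infty$ with $\psi''=1$ on $[-1,1]$, and approximate translates of $r^2\psi(\cdot/r)$ by elements of $\DD$. We find $r>0$ such that, for each closed interval $J$ of length $r$, some $\varphi\in\DD$ satisfies
\[
\varphi''\ge\tfrac12\ \text{ on }J,\qquad C_2\|\varphi\|_{H^2}\le\tfrac14 .
\]
Consider the set of $f\in\NN\cap\PP_2$ with $\xi_*\in J$ for which the conclusion fails. It is Borel, because $\xi_*$ and $F_f$ are continuous in $f$. It suffices to show that it is $\varphi$-null.

Let $f_\lambda=g+\lambda\varphi$, where $\lambda$ ranges over a compact interval on which $f_\lambda\in\NN$. For an interval $I$ put
\[
\Lambda(I):=\{\lambda:Z_{f_\lambda}\cap I\cap J\ne\emptyset\},\qquad V(I):=\osc_Ig''+\osc_I\varphi''+|I| .
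\]
At $\xi\in Z_{f_\lambda}$ we have $F_{f_\lambda}'(\xi)=0$, that is,
\[
g''(\xi)+\lambda\varphi''(\xi)+h_{f_\lambda}'(\xi)=0 .
\]
Subtract these relations for two pairs $(\lambda,\xi)$ and $(\tilde\lambda,\tilde\xi)$ with $\xi,\tilde\xi\in I\cap J$. Since $h''_{f_\lambda}$ is uniformly bounded, we get $\frac12|\lambda-\tilde\lambda|\le CV(I)+\frac14|\lambda-\tilde\lambda|$. Thus
\begin{equation}\label{diam}
\operatorname{diam}\Lambda(I)\le CV(I).
\end{equation}

Step 2. Let $s\ge3$. Then $g''$ and $\varphi''$ are locally absolutely continuous. The points of $J$ at which one of them is not differentiable form a null set. This set can be covered by disjoint intervals $I$ with $\sum V(I)$ arbitrarily small. By \eqref{diam}, for almost every $\lambda$ it contains no breaking label. For such $\lambda$, the function $F'_{f_\lambda}$ vanishes and is differentiable at every breaking label in $J$. This gives the claim.

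Step 3. Let $5/2<s<3$, so that $\rho_s=2s-4$. Let $I$ range over the dyadic intervals of length at most $1$ that meet $J$, and let $3I$ denote the concentric triple. By Lemma~\ref{lem-osc}(b) with index $s-2$, and since $s<3$,
\[
\sum_I|I|^{5-2s}V(3I)^2<\infty .
\]
Fix $\ve>0$, and call $I$ bad if $V(3I)>\ve|I|^{2s-5}$. Then $\sum_{I\text{ bad}}V(3I)<\infty$. By \eqref{diam} and the Borel--Cantelli lemma, almost every $\lambda$ lies in $\Lambda(I)$ for only finitely many bad $I$. For such $\lambda$ and $\xi_*\in Z_{f_\lambda}\cap J$, we get $|F_{f_\lambda}'(\xi_*+y)|\le C\ve|y|^{2s-5}$ for small $y$. We integrate in $y$ and let $\ve\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ae}]
Combine Lemma~\ref{lem-quad}, Lemma~\ref{lem-upper} and, if $s<3$, Lemma~\ref{lem-frac} along a sequence $\rho\searrow s-1$.

Now let $s\ge3$, and let $\mu$ be a nondegenerate Gaussian measure. Its Cameron--Martin space is dense in $H^s$, so we may choose $\DD$ inside it. The exceptional set is negligible, because Lemma~\ref{lem-frac} is not needed. If $E$ is $\varphi$-null with $\varphi\in\DD$, then Fubini's theorem gives $\mu(E-\lambda\varphi)=0$ for almost every $\lambda$. By the Cameron--Martin theorem, $\mu(E)=0$.
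\end{proof}

\section{Optimality of the exponents}\label{sec-opt}

Here we prove Proposition~\ref{prop-opt}. Given an arbitrary random perturbation, we build into the datum a well that is just steep enough to hold the breaking label at a regular point of the perturbation. When $\rho\ge1$, the unknown slope of the perturbation must also be matched, and the well is built on a Cantor set.

Fix $s<3$ and $\rho_s<\rho\le\sigma$. For a function $g$, let $g^\flat=g'$ if $\rho\ge1$, and $g^\flat=0$ if $\rho<1$. Where $g^\flat(x)$ exists, put
\begin{equation}\label{Delta}
\Delta_xg(y):=g(x+y)-g(x)-g^\flat(x)y,\qquad N_g(x,r):=\sup_{0<|y|\le r}\frac{|\Delta_xg(y)|}{|y|^\rho}.
\end{equation}
The wells are supplied by Lemma~\ref{lem-well}. Its constants $c_K$ and $C_K$ depend only on $s$ and $\rho$.

Let $E\supset\mathcal W_\rho$ be a Borel set, and let $\mu$ be a Borel probability measure on $H^s$. We must find $g\in H^s$ with $\mu(E-g)>0$.

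\smallskip
Step 1: Choice of constants. By Lemma~\ref{lem-quad} with index $4$ and a translation, there is $f_0\in\BB^4$ with $Z_{f_0}=\{0\}$ and $F_{f_0}''(0)>0$. Let $\NN$ be a ball for $f_0$ as in Proposition~\ref{prop-F}. By \eqref{mom}, the $C^2$ function $G_0=G_{f_0}$ satisfies $G_0'(0)=0$ and $G_0''(0)>0$. Choose an open interval $J\ni0$ on which $G_0$ is convex, with
\[
|J|\le1,\qquad C_0|J|\le\tfrac1{12}.
\]
Choose $\eta>0$ so that $\|f-f_0\|_{H^s}\le3\eta$ implies $f\in\NN$ and $Z_f\subset J$.

The operator $Lg=-(1-\partial_\xi^2)^{-1}g'$ is bounded from $H^\sigma$ to $H^s$, and $G_{f+Lg}-G_f-g$ is constant. Fix $\ve>0$ with
\[
\ve\|L\|C_K\le\eta,\qquad3\ve\|L(\xi\chi)\|_{H^s}\le\eta .
\]
Let $J_0\subset J$ be an interval around $0$ on which $|G_0'|\le\ve$, and put $\theta=\ve c_K/2$.

\smallskip
Step 2: Choice of the well. For $\omega\in H^s$ let $W_\omega=\chi\,(\omega'-\int_0^\xi\omega)$. Then $\|W_\omega\|_{H^\sigma}\le C\|\omega\|_{H^s}$, and $G_{f+\omega}=G_f+W_\omega$ on $J$.

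We may restrict $\mu$ to a ball of positive measure, normalize it and translate it. So we may assume that $\mu$ is carried by a ball $\|\omega\|_{H^s}\le\eta_1$, with $\eta_1\le\eta$ as small as we wish. By Lemma~\ref{lem-taylor} and Chebyshev's inequality, we can arrange that for each such $\omega$,
\[
N_{W_\omega}(\xi,1)\le\theta,\qquad|W_\omega^\flat(\xi)|\le\ve,\qquad\lim_{r\to0}N_{W_\omega}(\xi,r)=0
\]
for all $\xi$ in a subset of $J_0$ of measure at least $|J_0|/2$. These quantities are Borel functions of $(\omega,\xi)$. By Egorov's theorem, there is a Borel set $\mathcal E$ of such pairs $(\omega,\xi)$, of positive product measure, on which the limit is uniform. Hence there is a nondecreasing function $e:(0,1]\to(0,1]$ with $e(0+)=0$ and
\[
N_{W_\omega}(\xi,r)\le\theta e(r)\ \text{ on }\mathcal E,\qquad e(r)\ge\frac1{1+|\log r|}.
\]
Let $K$, $\nu$ and $Y$ be given by Lemma~\ref{lem-well} for this $e$. For $q\in\RR$ put
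\[
Y_\omega:=\{x\in Y:\ (\omega,q+x)\in\mathcal E\}.
\]
By Fubini's theorem, $\iint\nu(Y_\omega)\,d\mu\,dq$ equals $\nu(Y)$ times the measure of $\mathcal E$. So we can fix $q$ such that $\nu(Y_\omega)>0$ for all $\omega$ in a set $\mathcal O$ with $\mu(\mathcal O)>0$. Define
\[
g_\lambda:=f_0+L\big(\ve K(\cdot-q)-\lambda\xi\chi\big),\qquad\lambda\in\RR .
\]

\smallskip
Step 3: Location of the breaking label. Let $\omega\in\mathcal O$ and $x\in Y_\omega$. Put $\xi_0=q+x\in J_0$ and
\[
\lambda_\omega(x):=G_0'(\xi_0)+\ve K^\flat(x)+W_\omega^\flat(\xi_0),\qquad f:=g_{\lambda_\omega(x)}+\omega .
\]
We claim that $f\in\mathcal W_\rho$. Since $|\lambda_\omega(x)|\le3\ve$, we have $f\in\NN$ and $Z_f\subset J$. For $\xi_0+y\in J$,
\[
M(y):=G_f(\xi_0+y)-G_f(\xi_0)=M_0(y)+\Delta_{\xi_0}W_\omega(y),
\]
where
\[
M_0(y):=G_0(\xi_0+y)-G_0(\xi_0)-G_0'(\xi_0)y+\ve\Delta_xK(y).
\]
The function $M_0$ is positive for $y\ne0$ and monotone on each side of $0$. By the choice of $\theta$,
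\begin{equation}\label{dom}
|\Delta_{\xi_0}W_\omega(y)|\le\theta e(|y|)|y|^\rho\le\tfrac12\ve\Delta_xK(y).
\end{equation}
So $\frac12M_0\le M\le\frac32M_0$. In particular, $0\le M(y')\le3M(y)$ whenever $y'$ lies between $0$ and $y$.

Let $m(y)$ be the maximum of $F_f$ between $\xi_0$ and $\xi_0+y$. Suppose that $\xi_0+y\in Z_f$ for some $y\neq0$. For $y'$ between $0$ and $y$, \eqref{mom} gives
\[
\big|F_f(\xi_0+y')-M(y')+M(y)\big|\le\tfrac1{12}m(y).
\]
This implies $m(y)\le4M(y)$. Taking $y'=0$, we get $F_f(\xi_0)\le-\frac23M(y)<0$, which is impossible. Hence $Z_f=\{\xi_0\}$.

Now \eqref{mom} gives $|F_f(\xi_0+y')-M(y')|\le m(y)/12$ whenever $\xi_0+y\in J$ and $y'$ lies between $0$ and $y$. As before $m(y)\le4M(y)$, and so
\[
F_f(\xi_0+y)\sim M_0(y).
\]
Since $M_0(y)\ge c|y|^\rho/(1+|\log|y||)$, we have $f\in\PP_{\rho'}$ for all $\rho'>\rho$. Since $M_0=\ve\Delta_xK+O(y^2)$ and $\rho<2$, Lemma~\ref{lem-well} also gives \eqref{flat}. The claim is proved.

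\smallskip
Step 4: Choice of $\lambda$. If $\rho<1$, then $Y=\{0\}$, and $\lambda=\lambda_\omega(0)=G_0'(q)$ does not depend on $\omega$. Thus $\mu(E-g_\lambda)\ge\mu(\mathcal O)>0$.

Let $\rho\ge1$, and let $x<\tilde x=x+y$ belong to $Y_\omega$. For any function $g$,
\[
\Delta_xg(y)+\Delta_{\tilde x}g(-y)=\big(g'(\tilde x)-g'(x)\big)y .
\]
So \eqref{dom}, used at both points, gives $|W_\omega'(q+\tilde x)-W_\omega'(q+x)|\le\frac12\ve(K'(\tilde x)-K'(x))$. As $G_0'$ is nondecreasing on $J$,
\[
\lambda_\omega(\tilde x)-\lambda_\omega(x)\ge\tfrac12\ve\big(K'(\tilde x)-K'(x)\big)\ge0 .
\]
Hence $K'(Y_\omega)$ is a Lipschitz image of $\lambda_\omega(Y_\omega)$. Since $K'$ maps $\nu$ to Lebesgue measure on $[0,1]$, the set $K'(Y_\omega)$ has positive outer measure. So does $\lambda_\omega(Y_\omega)$. By Step 3, the Borel set $\{\lambda:g_\lambda+\omega\in E\}$ therefore has positive measure for each $\omega\in\mathcal O$. By Fubini's theorem, $\mu(E-g_\lambda)>0$ for some $\lambda$. This proves Proposition~\ref{prop-opt}. \qed

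\section{Baire generic blow-up}\label{sec-baire}

The threshold $7/2$ comes from the following approximation property.

\begin{lemma}\label{lem-dense}
Let $\mathcal C$ be the set of $f\in H^\infty$ such that every zero of $n=f-f''+\gamma$ lies in a nondegenerate interval of zeros of $n$. Then $\mathcal C$ is dense in $H^s$ for $s\le7/2$.
\end{lemma}

\begin{proof}
It suffices to approximate a given $m=f-f''\in C_c^\infty(-R,R)$ in $H^{3/2}$. Let $\psi_R=\exp(-1/(R^2-\xi^2))$ on $(-R,R)$, and $\psi_R=0$ elsewhere. Approximating $m/\psi_R$ in $C^2([-R,R])$, we may replace $m$ by $\psi_R$ times a nonzero polynomial. Then $n=m+\gamma$ has finitely many zeros $\xi_i$ in $(-R,R)$. This is clear for $\gamma=0$. For $\gamma\neq0$ it holds because $n$ is analytic on $(-R,R)$ and does not vanish near $\pm R$. Outside $(-R,R)$, $n$ is constant.

Since $n(\xi_i)=0$, the function $\chi((\cdot-\xi_i)/r)\,n$ is $O(r^{1/2})$ in $H^1$ and $O(r^{-1/2})$ in $H^2$. So it is bounded in $H^{3/2}$, and it tends weakly to zero there as $r\to0$. By Mazur's lemma, there are convex combinations $\chi_i$ of these cutoffs, with disjoint supports in $(-R,R)$, such that $\|\chi_in\|_{H^{3/2}}$ is as small as we wish. Replace $n$ by $(1-\sum_i\chi_i)n$. Its zero set in $(-R,R)$ is the union of the nondegenerate intervals $\{\chi_i=1\}$.
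\end{proof}

\begin{lemma}\label{lem-collapse}
Let $f\in\mathcal C\cap\BB^s$ and $1/2<\alpha<1$. Then $[u(\cdot,t)]_\alpha\ge c(T_*-t)^{1-2\alpha}$ for $t$ near $T_*$, and $[u(\cdot,T_*)]_\alpha=\infty$.
\end{lemma}

\begin{proof}
The function $F_f$ is smooth with bounded derivatives, and $|F_f'+n|\le C_0F_f$ by \eqref{mom}. At $\xi_*\in Z_f$ we have $F_f=F_f'=0$, so $n(\xi_*)=0$. Hence $n=0$ on a nondegenerate compact interval $I_0\ni\xi_*$. By Gronwall's inequality, $F_f=0$ on $I_0$. Now \eqref{quot} with $I=I_0$ gives the first claim.

Let $\xi_1$ be the right endpoint of the component of $Z_f$ that contains $I_0$. Let $m=\max_{[\xi_1,\xi_1+r]}F_f$, which is positive and tends to $0$ with $r$. The function $F_f\mathbf 1_{\{\xi\ge\xi_1\}}$ is smooth. The Landau--Kolmogorov inequality on $(-\infty,\xi_1+r]$ gives $|F_f'|\le C_Nm^{1-1/N}$ on $[\xi_1,\xi_1+r]$, for every $N\ge2$. So, to the left of the maximum point, there is an interval $I$ of length $c_Nm^{1/N}$ on which $m/2\le F_f\le m$. Then
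\[
Q_\alpha(I,0)\ge c_N'\,m^{1-2\alpha+(1-\alpha)/N}.
\]
For large $N$, this tends to infinity as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-baire}]
By Proposition~\ref{prop-ae}, $\PP_2$ is dense in $\BB^s$ for every $s>3/2$.

If $s>7/2$, then $F_f$ depends continuously on $f$ in $C^2_b(\RR)$. The set $\PP_2$ consists of those $f$ for which $Z_f=\{\xi_*\}$ and $F_f''(\xi_*)>0$. It is open, because for $g$ near $f$ the set $Z_g$ lies in a small interval on which $F_g$ is strictly convex. Lemma~\ref{lem-cusp} gives (i).

Let $s\le7/2$. The sets $\{f:\operatorname{diam}Z_f<1/N\}$ are open and contain $\PP_2$. For fixed $\tau\ge0$, the seminorm $[u(\cdot,T_*-\tau)]_\alpha$ is lower semicontinuous in $f$, since it is the supremum of the quotients on the left of \eqref{quot}. Hence, for $N\ge1$ and rational $1/2<\alpha<1$ and $0\le\theta<2\alpha-1$, the sets
\[
\{f:[u(\cdot,T_*)]_\alpha>N\},\qquad\{f:\tau^\theta[u(\cdot,T_*-\tau)]_\alpha>N\text{ for some }0<\tau<\min\{T_*,1/N\}\}
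\]
are open in $\BB^s$. They are dense by Lemmas~\ref{lem-dense} and~\ref{lem-collapse}. On the intersection of all these sets, (ii) holds for such rational $\alpha$ and $\theta$. The general case follows from $[u]_{\alpha'}\le[u]_\alpha+2\|u\|_{L^\infty}$ for $\alpha'<\alpha$.
\end{proof}

\section{Appendix}

\subsection{Pointwise properties of Sobolev functions}
The next two lemmas are standard. We include short proofs.

\begin{lemma}\label{lem-osc}
Let $g\in H^\ell(\RR)$.
\begin{enumerate}[(a)]
\item If $1/2<\ell<5/2$, then $\sup_x|g(x+y)+g(x-y)-2g(x)|=o(|y|^{\ell-1/2})$ as $y\to0$.
\item If $1/2<\ell<1$, then $\sum_I|I|^{1-2\ell}(\osc_{3I}g)^2<\infty$, where $I$ ranges over all dyadic intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The supremum is at most $C\int\min\{1,y^2\zeta^2\}|\hat g(\zeta)|\,d\zeta\le C|y|^{\ell-1/2}\|g\|_{H^\ell}$. It is $O(y^2)$ for $g\in C_c^\infty$, and such functions are dense.

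(b) Fix $\ell'\in(1/2,\ell)$. By the Sobolev embedding on an interval and scaling,
\[
(\osc_{3I}g)^2\le C|I|^{2\ell'-1}\iint_{3I\times3I}\frac{|g(x)-g(y)|^2}{|x-y|^{1+2\ell'}}\,dx\,dy .
\]
Multiply by $|I|^{1-2\ell}$ and sum over $I$. Since $\sum_{I:\,x,y\in3I}|I|^{2\ell'-2\ell}\le C|x-y|^{2\ell'-2\ell}$, the result is at most $C\|g\|^2_{H^\ell}$.
\end{proof}

\begin{lemma}\label{lem-taylor}
Let $1/2<\sigma<2$, $0<\rho\le\sigma$ and $g\in H^\sigma$. In the notation \eqref{Delta}, $\|N_g(\cdot,1)\|_{L^2}\le C\|g\|_{H^\sigma}$, and $N_g(x,r)\to0$ as $r\to0$ for almost every $x$.
\end{lemma}

\begin{proof}
The second claim is clear for $g\in C_c^\infty$, and it follows in general from the first by density. If $\rho=1$, then $N_g(\cdot,1)$ is bounded by a multiple of the Hardy--Littlewood maximal function of $g'$.

Let $\rho\neq1$. If $\rho<1$, put $d=1$ and fix $\ell\in(1/2,\sigma)$. If $\rho>1$, put $d=2$ and $\ell=1$. Let $g=\sum_{i\ge0}g_i$ be a Littlewood--Paley decomposition, and set
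\[
g^*(x):=\sup_{i\ge0}\ \sup_{y\in\RR}\ 2^{i\sigma}\,\frac{\big(|g_i|+2^{-i}|g_i'|+4^{-i}|g_i''|\big)(x+y)}{(1+2^i|y|)^{\ell}} .
\]
Since $\ell>1/2$, Peetre's maximal inequality \cite[Section 1.4.1]{Tr} and Bernstein's inequality give $\|g^*\|_{L^2}\le C\|g\|_{H^\sigma}$. For $r_{j+1}<|y|\le r_j$,
\[
|\Delta_xg_i(y)|\le C2^{-i\sigma}g^*(x)\begin{cases}2^{d(i-j)},&i\le j,\\ 2^{\ell(i-j)},&i>j.\end{cases}
\]
We have $d>\rho$, $\ell<\sigma$ and $\rho\le\sigma$. So the sum over $i$ is at most $Cr_j^\rho g^*(x)$.
\end{proof}

\subsection{Construction of the wells}

\begin{lemma}\label{lem-well}
Let $1/2<\sigma<2$ and $\max\{\sigma-\frac12,2\sigma-2\}<\rho\le\sigma$. There are $c_K,C_K>0$, depending only on $\sigma$ and $\rho$, with the following property. Let $e:(0,1]\to(0,1]$ be nondecreasing with $e(0+)=0$. Then there are $K\in H^\sigma$ with $\|K\|_{H^\sigma}\le C_K$, a probability measure $\nu$ on $[0,1]$, and a Borel set $Y\subset[0,1]$ with $\nu(Y)>0$, such that for each $x\in Y$:
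\begin{enumerate}[(a)]
\item $|K^\flat(x)|\le1$, and $\Delta_xK$ is monotone on $[-1,0]$ and on $[0,1]$;
\item $\Delta_xK(y)\ge c_K\,e(|y|)|y|^\rho$ for $0<|y|\le1$;
\item $\liminf_{y\searrow0}y^{-\rho}\Delta_xK(y)=0$.
\end{enumerate}
If $\rho<1$, then $Y=\{0\}$. If $\rho\ge1$, then $K'$ is nondecreasing on $[0,1]$ and maps $\nu$ to Lebesgue measure on $[0,1]$.
\end{lemma}

\begin{proof}
Step 1: The case $\rho<1$. Let $\psi$ be smooth, even and nondecreasing in $|y|$, with $\psi=0$ for $|y|\le1/4$ and $\psi=1$ for $|y|\ge1/2$. Take $\nu=\delta_0$ and
\[
K(y)=\chi(y)\sum_{j\ge0}e(r_j)r_j^\rho\,\psi(y/r_j).
\]
The $j$th term has $H^\sigma$ norm at most $Cr_j^{\rho+1/2-\sigma}$, which is summable. Property (a) is clear, and the term with $r_j/2\le|y|\le r_j$ gives (b). Only the terms with $r_j<4|y|$ are nonzero at $y$, which gives (c).

Step 2: The case $\rho\ge1$. Put $e_j=e(\min\{1,4r_j\})$. In Step 3 we construct integers $n_j\to\infty$ with $n_0=0$ and $n_j-n_{j-1}\in\{0,1\}$, such that $m_j=2^{-n_j}$ and $\mathcal J=\{j\ge1:n_j>n_{j-1}\}$ satisfy
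\begin{equation}\label{three}
\sum_{j\in\mathcal J\cup\{0\}}\frac{e_jr_j^{\rho-1}}{m_j}\le C,\qquad\liminf_{j\to\infty}\frac{m_j}{r_j^{\rho-1}}=0,\qquad\sum_{j\ge0}r_j^{3-2\sigma}m_j\le C,
\end{equation}
with $C$ independent of $e$. Let $\nu$ be the law of $\sum_{j\in\mathcal J}B_jr_j$, where the $B_j$ are independent and uniform on $\{0,1\}$. It has no atoms, and each dyadic interval of length $r_j$ has mass $0$ or $m_j$. Define
\[
K(x)=\chi(x)\int_0^x\nu\big((-\infty,x']\big)\,dx'.
\]
On $[-3,3]$, $K'$ is the distribution function of $\nu$. This gives (a) and the last assertion of the lemma.

The Littlewood--Paley pieces of $\nu$ satisfy $\|\nu_j\|_{L^2}^2\le\|\nu_j\|_{L^1}\|\nu_j\|_{L^\infty}\le Cm_j/r_j$. By the third relation in \eqref{three}, $\|\nu\|_{H^{\sigma-2}}\le C$. Since $K$ and $K''-\nu$ are bounded in $L^2$, we get $\|K\|_{H^\sigma}\le C_K$.

Let
\[
Y=\{x\in[0,1]:\ \dist(K'(x),m_j\ZZ)\ge c\,e_jr_j^{\rho-1}\text{ for all }j\ge0\}.
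\]
The sequence $e_jr_j^{\rho-1}$ is nonincreasing, so it suffices to impose these conditions for $j\in\mathcal J\cup\{0\}$. The $j$th condition removes a set of $\nu$-measure at most $2c\,e_jr_j^{\rho-1}/m_j$. By the first relation in \eqref{three}, $\nu(Y)\ge1/2$ for some $c>0$ independent of $e$.

Each of the intervals $[x-r_j,x]$ and $[x,x+r_j]$ contains a point of $r_j\ZZ$, and at such a point $K'\in m_j\ZZ$. So $|K'(x\pm r_j)-K'(x)|\ge c\,e_jr_j^{\rho-1}$ for $x\in Y$. By convexity, $\Delta_xK(y)\ge c\,e_jr_j^\rho$ for $2r_j\le|y|\le4r_j\le1$, which gives (b). Also $\Delta_xK(r_j)\le2r_jm_j$, so the second relation in \eqref{three} gives (c).

Step 3: Choice of $n_j$. If $\rho=1$, then $\sigma<3/2$. It suffices to take $\mathcal J=\{j_1<j_2<\cdots\}$ with $e_{j_l}\le4^{-l}$.

If $\rho>1$, let $\eta=\frac12\min\{\rho-1,\,2-\rho,\,\rho-2\sigma+2\}>0$ and $i_0=0$. Since $e_j\to0$, for each $l\ge1$ we can choose an integer $i_l\ge l/\eta$ with $\sum_je_j2^{-\eta|j-i_l|}\le4^{-l}$. Put
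\[
\ve_j=\inf_{l\ge0}2^{-l+\eta|j-i_l|},\qquad n_j=\big\lfloor(\rho-1)j-\log_2\ve_j\big\rfloor .
\]
Then $\ve_0=1$, and $\log_2\ve_j$ is $\eta$-Lipschitz in $j$. So the expression inside the floor has increments in $[\rho-1-\eta,\rho-1+\eta]\subset(0,1)$. Hence $n_j$ is admissible, and $\ve_jr_j^{\rho-1}\le m_j\le2\ve_jr_j^{\rho-1}$. The three relations in \eqref{three} follow, in order, from
\[
\sum_j\frac{e_j}{\ve_j}\le\sum_{l\ge0}2^l\sum_je_j2^{-\eta|j-i_l|}\le C,\qquad\ve_{i_l}\le2^{-l},\qquad\ve_j\le r_j^{-\eta}. \qedhere
\]
\end{proof}

\end{document}
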